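\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{T_{\mathrm{ramp}}}
\newcommand{\Vst}{V_{\mathrm{st}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\stm}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{Loading a Bose--Einstein condensate into a two-dimensional trap in nearly minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two pulse schemes that transfer an interacting condensate from a three-dimensional trap into the ground state of a two-dimensional one. Both are proved for the full Gross--Pitaevskii equation, with an arbitrary fixed repulsive interaction and any prescribed accuracy in the energy norm. The harmonic pulses are never expulsive and their frequency is at most $\Omega$. The loading time is $O(\Omega^{-1}\ln\Omega)$ for large $\Omega$. Between concentric harmonic traps, the first scheme uses nothing but the three trap frequencies. The second adds one standing wave and reaches an arbitrary density profile in a time $(17\ln\Omega+C)/\Omega$. Lower bounds show that these times are optimal up to the logarithm, and that the logarithm is necessary when the non-harmonic forces deliver a moderate impulse. The results are asymptotic statements about the mean-field model.
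\end{abstract}
\maketitle

\section{Introduction}
\label{intro}
A two-dimensional (2D) Bose gas is usually made by compressing a three-dimensional (3D) condensate along one axis. Colombe \etal~\cite{Colombe} studied this step for a double evanescent wave trap (DEWT), where the vertical frequency rises from 300~Hz to 30~kHz. Their simulations of the Gross--Pitaevskii equation (GPE) showed that a ramp of 20 to 30~ms is adiabatic. They also considered an atomic lift based on a standing wave, for which they did not reach the ground state. It is natural to ask how short the loading can be once adiabaticity is abandoned.

Shortcuts to adiabaticity answer this question when the cloud keeps its shape. They rest on scaling solutions~\cite{Scaling} and apply to the ideal gas, to the isotropic 2D gas, to the Thomas--Fermi limit, or to a gas whose interaction is tuned in time~\cite{Chen,Muga,Schaff}. Minimal times under bounded frequencies are known for such solutions~\cite{Stefanatos}. In a 3D to 2D transfer the shape changes, since the vertical profile passes from a Thomas--Fermi form to a nearly Gaussian one. For anisotropic traps at general interaction strength, the available treatments use a self-similar ansatz~\cite{Mishra,Marinica} or numerical optimization~\cite{Mennemann}, and do not show that the error can be made arbitrarily small. The fast-forward method~\cite{Masuda} is exact, but requires a potential designed at every point of space and time.

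Rigorous results with finitely many controls come from control theory. Beauchard and Pozzoli proved approximate controllability in arbitrarily short time for linear Schr\"odinger equations~\cite{BP1,BP2} and, with Carles, for the logarithmic nonlinearity~\cite{BCP}. The cubic equation was treated very recently on the torus, by Nersesyan~\cite{Nersesyan} and by Buffe, Duca and Robert~\cite{BDR}. These theorems allow amplitudes of any size and sign, and do not relate the duration to the amplitude. They also need non-quadratic control potentials. With quadratic potentials alone, neither the linear nor the logarithmic equation is controllable~\cite{BP1,BCP}.

Here we treat the cubic equation in $\mathbb{R}^3$ with bounded controls of fixed sign. To our knowledge two points are new. First, the three trap frequencies alone connect the ground states of any two concentric harmonic traps with common axes, as accurately and as quickly as desired. The interaction itself is used to change the shape. Second, we determine how the loading time depends on the largest available frequency $\Omega$. We do so up to a logarithm in general, and up to a factor of 17 in a class of sequences containing our own.

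Section~\ref{principle} defines the model and constructs four elementary operations. Section~\ref{loading} assembles them into two loading schemes, (i) with the potentials of the traps alone and (ii) with an additional standing wave. Section~\ref{limits} proves the lower bounds and discusses the physical requirements.

\section{Principle of the pulsed trap}
\label{principle}
We take $\hbar=m=1$ and measure frequencies in units of a reference frequency $\omega_0$. We write $\rr=(x_1,x_2,x_3)=(x,y,z)$ and $p_j=-i\partial_j$, with the origin at the centre of the initial trap. The wavefunction has unit norm and obeys
\begin{equation}
i\partial_t\psi=\Big[\frac{p^2}{2}+\frac12\sum_{j}\omega_j(t)^2\big(x_j-c_j(t)\big)^2
+\Vst+\sum_l u_l(t)W_l+g|\psi|^2\Big]\psi .
\label{gpe}
\end{equation}
The coupling $g>0$ includes the atom number. It is constant and need not be small. The $W_l$ are the available light shifts and $\Vst$ is a static background. We assume that they are \emph{regular}, meaning real, smooth and bounded together with all their derivatives. For the DEWT, this amounts to cutting off the evanescent and van der Waals potentials smoothly beyond the barrier that protects the surface. Gravity is taken to be compensated.

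A \emph{sequence} is a choice of piecewise constant controls on $[0,T]$ with
\begin{equation}
0\le\omega_j(t)\le\Omega,\qquad 0\le u_l(t)\le\Omega .
\label{bounds}
\end{equation}
The initial trap is switched off at $t=0$ and the final trap is switched on at $t=T$. Constants denoted by $C$, or implied by $O(\cdot)$, never depend on $\Omega$.

Let $h_j=(p_j^2+x_j^2)/2$ and $h=\sum_jh_j$, and let $\Sigma^k$ be the space with norm $\|f\|_k=\|h^{k/2}f\|_{L^2}$. This norm controls $k$ derivatives and $k$ powers of $\rr$. We say that $\psi$ is \emph{within $\varepsilon$} of $\phi$ if $\|e^{i\alpha}\psi-\phi\|_1\le\varepsilon$ for some real $\alpha$. This controls the energy as well as the overlap. Most estimates are made in $X=\Sigma^4$. This space is an algebra, it embeds in the bounded $C^1$ functions, and multiplication by $W$ has norm at most $C\|W\|_{C^4}$ on it.

We use the following existence theorem~\cite{Carles}. Suppose that the potential is smooth in $\rr$ and $C^1$ in $t$, and that it and its time derivative have spatial derivatives of order $\ge2$ bounded on bounded time intervals. Then the repulsive GPE has a unique global solution in $\Sigma^1$, with $\psi,\nabla\psi\in L^{8/3}_{\mathrm{loc}}(\mathbb{R};L^4)$. By Sobolev embedding, $\|\psi\|_\infty^2$ is locally integrable in time. The product estimate $\||\psi|^2\psi\|_k\le C\|\psi\|_\infty^2\|\psi\|_k$ and Gronwall's lemma then show that every $\Sigma^k$ is preserved. This applies to each piece of a sequence.

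We now remove the harmonic motion by the usual scaling transformation~\cite{Scaling,Carles}. In the harmonic part of (\ref{gpe}) a classical atom moves as $x_j(t)=A_jx_j+B_jp_j+q_j$, with $A_j\dot B_j-B_j\dot A_j=1$. Put $A_j+iB_j=b_je^{i\theta_j}$ with $b_j>0$, so that $\dot\theta_j=b_j^{-2}$. The propagator $U(t)$ of the harmonic part is
\begin{equation}
(Uf)(\rr)=\frac{e^{iQ(\rr,t)}}{\sqrt{b_1b_2b_3}}\,(Rf)\Big(\frac{\rr-\mathbf q}{b}\Big),
\qquad R=\exp\Big(-i\sum_j\theta_jh_j\Big),
\label{lens}
\end{equation}
where $Q$ is a real quadratic polynomial and $b$ acts componentwise. Each factor is strongly continuous on $X$ in its parameters. Hence, if the classical phase-space map converges, $U$ converges strongly on $X$ up to a phase. The function $f=U^{-1}\psi$ satisfies
\begin{equation}
i\partial_tf=R^{-1}\Big[\frac{g\,|Rf|^2}{b_1b_2b_3}+\Big(\Vst+\sum_lu_lW_l\Big)(\mathbf q+b\rr)\Big]Rf .
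\label{comoving}
\end{equation}
Since $R$ is an isometry of the algebra $X$, we obtain two rules. Both hold when the $b_j$ and the initial norm $\|f\|_4$ are bounded independently of $\Omega$.

(A) On an interval $[t_1,t_2]$ without light, integration of (\ref{comoving}) gives
\begin{equation}
\|f(t)-f(t_1)\|_4\le C\,(I+t_2-t_1),\qquad I=\int_{t_1}^{t_2}\frac{dt}{b_1b_2b_3},
\label{ruleA}
\end{equation}
provided that the right-hand side is less than 1.

(B) Suppose that, on a fixed interval of a rescaled time, the right-hand side of (\ref{comoving}) is Lipschitz on bounded sets uniformly in $\Omega$. Suppose also that it converges for each fixed $f$, uniformly in time, as $\Omega\to\infty$. Then the solutions converge to the solution of the limiting equation. Indeed the convergence is uniform on the limiting trajectory, which is compact, and Gronwall's lemma applies.

The integral $I$ measures the effect of the interaction. A confining pulse sends the cloud through a focus, where $b_j$ is very small. The key observation is that a focus along a \emph{single} axis is harmless. While $\omega_j=\omega$ is constant, the point $(A_j,B_j)$ describes a centred ellipse whose semi-axes have product $1/\omega$. Therefore $b_j^2\ge|\sin2\omega(t-t_0)|/\omega$ for some $t_0$. Over any quarter period, whatever the earlier motion,
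\begin{equation}
\int\frac{dt}{b_j}\le\frac1{\sqrt\omega}\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{\sin2\vartheta}}<\frac{3}{\sqrt\omega}.
\label{focus}
\end{equation}

Our basic pulse is a \emph{telescope}: a quarter period at frequency $\omega'$ followed by a quarter period at $\omega''$, on one axis, with the other two frequencies zero. This is squeezing by frequency jumps~\cite{Janszky}. Its matrix in the plane $(x_j-c_j,p_j)$ is
\begin{equation}
\begin{pmatrix}0&1/\omega''\\-\omega''&0\end{pmatrix}
\begin{pmatrix}0&1/\omega'\\-\omega'&0\end{pmatrix}=D(-\omega'/\omega''),
\qquad D(\lambda)=\begin{pmatrix}\lambda&0\\0&1/\lambda\end{pmatrix}.
\end{equation}
We call $(\omega',\omega'')=(\Omega/4,\Omega)$ a \emph{contraction} and $(\Omega,\Omega/4)$ an \emph{expansion}. Each lasts $5\pi/2\Omega$. Free flight has the matrix $F(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, and
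\begin{equation}
F(t)D(\lambda)=D(\lambda)F(t/\lambda^2).
\label{clock}
\end{equation}
A compressed cloud thus disperses faster. This has been used to speed up linear dynamics~\cite{Arenz,BP1}. Isotropic compression fails for the GPE, because it multiplies the kinetic term by $\lambda^{-2}$ and the interaction by $|\lambda|^{-3}$. We therefore compress one axis to obtain the kinetic term alone, and all three to obtain the interaction alone. The second step is related to the tuning of a low-dimensional coupling through the transverse confinement~\cite{delCampo}.

Call a map $G:X\to X$ \emph{fast} if for each large $\Omega$ there is a sequence of duration $O(\Omega^{-1}\ln\Omega)$ with the following property. Whenever the initial states converge in $X$ to some $f$ as $\Omega\to\infty$, the final states converge in $X$ to $Gf$, up to a phase. A finite composition of fast maps is fast, and the durations add.

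\stm{Lemma 1}{Let $\tau>0$. The following maps are fast.\\
(a) The dilation $x_j-c\to\lambda(x_j-c)$, for $\lambda\ne0$, in time $O(1/\Omega)$.\\
(b) The kick $e^{-i\tau V}$, for $V=\frac12\sum_j\nu_j^2(x_j-c_j)^2+\sum_l\alpha_lW_l$ with $\alpha_l\ge0$, in time $O(1/\Omega)$.\\
(c) The flight $e^{-i\tau p_j^2/2}$, in time $\frac{5\pi}{2\ln4}\,\Omega^{-1}\ln\Omega+O(1/\Omega)$.\\
(d) The nonlinear phase $K_\tau f=e^{-i\tau g|f|^2}f$.\\
Light is used only in (b), and only when some $\alpha_l\neq0$.}

\pf (a) For $\lambda<0$ use one telescope with $\omega'/\omega''=|\lambda|$ and $\max(\omega',\omega'')=\Omega$. The other two axes have $b=\sqrt{1+t^2}\ge1$, and their free flight tends to the identity. By (\ref{focus}), $I=O(\Omega^{-1/2})$, and rule (A) gives the claim. For $\lambda>0$ use two telescopes.

(b) Apply $\omega_j=\Omega$, centred at $c_j$, for a time $\tau\nu_j^2/\Omega^2$. The classical map tends to $p_j\to p_j-\tau\nu_j^2(x_j-c_j)$ and $I\to0$, so (A) applies. For each $l$, apply $u_l=\Omega$ for a time $\tau\alpha_l/\Omega$ with the harmonic potential off. Then $R\to1$ and $b_j\to1$. In the time $\Omega t$, equation (\ref{comoving}) tends to $i\dot f=W_lf$, so (B) applies.

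In (c) and (d) we use only contractions, expansions and waiting, all centred at the origin. By (\ref{clock}), an axis on which no telescope is acting has
\begin{equation}
\text{matrix } D(s_j)F(\delta_j),\qquad b_j=|s_j|\sqrt{1+\delta_j^2},\qquad
\delta_j=\int_{\text{idle}}\frac{dt}{s_j^2}.
\label{idle}
\end{equation}
Here $s_j$ is its current magnification, a power of $-1/4$, and the integral runs over its past idle periods. During a telescope this matrix is multiplied on the left by one whose first row $(A',B')$ satisfies $|A'|\le4$ and $|B'|\le4/\Omega$. We shall have $\Omega^{-1/2}/4\le|s_j|\le1$ and bounded $\delta_j$, so the $b_j$ stay bounded.

(c) Let $n$ be the least integer with $\beta=4^{-n}\le\Omega^{-1/2}$. Apply $n$ contractions on axis $j$, wait for a time $\tau\beta^2$, and apply $n$ expansions. The matrix of this axis is exactly $F(\tau)$, and those of the other two tend to the identity. The duration is $5\pi n/\Omega+\tau\beta^2$, as stated. By (\ref{focus}), $I\le24n/\sqrt\Omega+\tau\beta\to0$, and (A) applies.

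(d) Put $\ell=(\ln\Omega)^{1/3}$. Choose even integers $n'$ and $n$ such that $\eta=4^{-n'}$ and $\beta=4^{-n}$ are within a factor of 16 of $1/\ell$ and $\ell^2/\sqrt\Omega$ respectively. Apply $n'$ contractions along $z$. Then apply $n$ contractions along each of $x$ and $y$, \emph{alternating} between these two axes. Wait for a time $\tau\eta\beta^2$. Finally undo the contractions by expansions, in reverse order. Since $\eta\beta^2=O(\ell^3/\Omega)$, the duration is $T=O(\Omega^{-1}\ln\Omega)$.

The unwanted flights vanish in the limit:
\begin{equation}
\delta_3\le\frac{T}{\eta^2}\to0,\qquad
\delta_{1,2}\le\frac C\Omega\Big(n'+\sum_{i=1}^{n}16^i\Big)+\tau\eta=O(1/\ell).
\end{equation}
In particular $U(T)\to1$. During the $i$th pair of horizontal contractions, and during the corresponding expansions, the idle horizontal axis has $b\ge4^{-i}$ and the vertical axis has $b\ge\eta$. By (\ref{focus}), all the telescopes together contribute
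\begin{equation}
I\le\frac{C}{\sqrt\Omega}\Big(n'+\frac1\eta\sum_{i=1}^n4^i\Big)=O(1/\ell).
\end{equation}
By (A) they leave $f$ unchanged in the limit. During the wait all $s_j$ are positive, so $\theta_j=\arctan\delta_j$ modulo $2\pi$, and $R\to1$ strongly up to a sign. Also $b_1b_2b_3=\eta\beta^2(1+o(1))$. In the time $t/(\eta\beta^2)$, equation (\ref{comoving}) therefore tends to $i\dot f=g|f|^2f$ on an interval of length $\tau$. Rule (B) gives $K_\tau$. \fin

\section{Loading the 2D trap}
\label{loading}
By a \emph{trap} we mean a potential $\frac12\sum_j\nu_j^2(x_j-c_j)^2$, with all $\nu_j>0$, plus a regular part. In a trap $V$ the energy
\begin{equation}
E[\psi]=\int\Big(\frac12|\nabla\psi|^2+V|\psi|^2+\frac g2|\psi|^4\Big)
\end{equation}
has a unique positive normalized minimizer, the ground state~\cite{LSY}. Iterating the stationary GPE shows that it lies in every $\Sigma^k$. The first scheme below connects two such ground states. The second reaches more general profiles and has a shorter proved duration.

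\subsection{Scheme 1: a compressed adiabatic ramp}
\label{scheme1}
The simulations of~\cite{Colombe} follow a slow ramp by alternating kinetic and potential steps. Lemma~1 allows the atoms to carry out the same steps physically, each in a time much shorter than the interval it represents. The construction has three stages: (i) choose a fictitious ramp slow enough to be adiabatic, (ii) divide it into steps, and (iii) replace each step by its pulses.

\stm{Theorem 1}{Let $V_0$ and $V_1$ be traps whose regular parts are combinations of the $W_l$ with non-negative coefficients, and let $\phi_0,\phi_1$ be their ground states. For every $\varepsilon>0$ there are $C$ and $\Omega_0$ such that, for all $\Omega\ge\Omega_0$, a sequence of duration $T\le C\,\Omega^{-1}\ln\Omega$ brings $\phi_0$ within $\varepsilon$ of $\phi_1$. If the two traps are harmonic and concentric, only the three frequencies $\omega_j(t)$ are varied.}

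For stage (i), let $V_s=(1-s)V_0+sV_1$, with ground state $\phi_s$. The adiabatic theorem for the trapped GPE is due to Bachmann and Schraven~\cite{BS}, after work of Gang and Grech~\cite{GG} on weak traps. For completeness we prove the form that we need.

\stm{Lemma 2}{Let $\psi$ solve the GPE in the potential $V_{t/\Tr}$, with $\psi(0)=\phi_0$ and $\Tr\ge1$. Then $\psi(\Tr)$ is within $C/\Tr$ of $\phi_1$, where $C$ does not depend on $\Tr$.}

\pf We drop the index $s$ and denote $\partial_s$ by a prime. Let $\mu$ be the chemical potential, and put
\begin{equation}
L=p^2/2+V+g\phi^2-\mu,\qquad L_+=L+2g\phi^2 .
\end{equation}
Both operators have discrete spectrum. Since $L\phi=0$ and $\phi>0$, zero is the simple lowest eigenvalue of $L$, and $L_+$ is strictly positive. For normalized $\psi$, with $\varrho=|\psi|^2-\phi^2$, direct expansion gives
\begin{equation}
\E:=E[\psi]-E[\phi]=\langle\psi,L\psi\rangle+\frac g2\|\varrho\|_{L^2}^2 .
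\label{excess}
\end{equation}

As $L_+$ is invertible and $\langle\phi,L_+^{-1}\phi\rangle>0$, the implicit function theorem applies in $\Sigma^2\times\mathbb{R}$ to the real stationary equation with its normalization. Along the resulting local branch zero remains the lowest eigenvalue of $L$. By (\ref{excess}) the branch consists of ground states. Hence $(\phi,\mu)$ is smooth in $s$, the gap of $L$ is bounded below on $[0,1]$, and
\begin{equation}
L_+\phi'=-(V'-\mu')\phi,\qquad\langle\phi',\phi\rangle=0 .
\label{phiprime}
\end{equation}

At a given instant choose the global phase so that $a=\langle\phi,\psi\rangle\ge0$, and put $w=\psi-\phi$. The gap and the inequality $L\ge h/C-C$ show that $v=\psi-a\phi$ satisfies $\|v\|_1^2\le C\E$. Also $1-a\le1-a^2=\|v\|_{L^2}^2\le\|v\|_{L^2}$. Thus
\begin{equation}
\|w\|_1+(1-a)+\|\varrho\|_{L^2}\le C\sqrt\E .
\label{coercive}
\end{equation}
We have $\dot\E=\Tr^{-1}\int V'\varrho$, with $\varrho=2\phi\re w+|w|^2$ and $\int\varrho=0$. Since $|V'|\le C(1+r^2)$, equation (\ref{phiprime}) gives
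\begin{equation}
\Tr\,\dot\E=-2\langle L_+\phi',\re w\rangle+O(\E).
\label{edot}
\end{equation}

Consider $Y=2\im\big(\langle\phi',\psi\rangle\overline{\langle\phi,\psi\rangle}\big)$. It is independent of the global phase and is $O(\sqrt\E)$. We differentiate it using $i\partial_t\psi=(L+\mu+g\varrho)\psi$. The terms in $\mu$ cancel. The remaining variation of $\psi$ in the second factor contributes $O(\E)$, because $\langle\phi',\psi\rangle$ and $\langle\phi,\varrho\psi\rangle$ are both $O(\sqrt\E)$. The explicit dependence on $s$ contributes $2a\im\langle\phi'',w\rangle/\Tr$. Therefore
\begin{equation}
\dot Y=-2a\re\langle\phi',Lw+g\varrho\psi\rangle+O\Big(\E+\frac{\sqrt\E}{\Tr}\Big)
=-2\langle L_+\phi',\re w\rangle+O\Big(\E+\frac{\sqrt\E}{\Tr}\Big),
\label{ydot}
\end{equation}
where we used (\ref{coercive}) and the boundedness of $\phi$ and $\phi'$.

For a large constant $M$, the quantity $\Lambda=\E-Y/\Tr+M/\Tr^2$ is comparable to $\E+\Tr^{-2}$. The leading terms of (\ref{edot}) and (\ref{ydot}) cancel in $\dot\Lambda$, leaving $|\dot\Lambda|\le C\Lambda/\Tr$. Hence $\Lambda(\Tr)\le e^CM/\Tr^2$, and (\ref{coercive}) completes the proof. \fin

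\noindent\textit{Proof of Theorem 1.} Fix $\Tr$ so that the error in Lemma~2 is below $\varepsilon/3$. Put $\tau=\Tr/N$ and define
\begin{equation}
G_n=e^{-i\tau p^2/2}\,e^{-i\tau V_{n/N}}\,K_\tau,\qquad n=0,\dots,N-1 .
\end{equation}
The convergence of this splitting follows from the usual stability and consistency argument~\cite{Lubich}. If $H$ is a quadratic Hamiltonian, $i[H,h^4]$ is a polynomial of degree at most eight in $\rr$ and $\mathbf p$, and is bounded as a form by $Ch^4$. Hence $e^{-i\tau H}$ has norm at most $e^{C\tau}$ on $X$. The regular part of the kick, and $K_\tau$, differ from the identity by maps with Lipschitz constant $O(\tau)$ on any fixed ball of $X$. So $G_n$ has Lipschitz constant at most $1+C\tau$ on such a ball.

The solution $\psi$ of Lemma~2 is bounded in $\Sigma^8$ on $[0,\Tr]$. Taylor expansion to second order in the step therefore gives $\|G_n\psi(n\tau)-\psi((n+1)\tau)\|_4\le C\tau^2$. Take a ball whose radius exceeds $\sup_t\|\psi(t)\|_4$ by 1. For large $N$, induction on $n$ shows that the iterates stay in this ball and that
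\begin{equation}
\|G_{N-1}\cdots G_0\,\phi_0-\psi(\Tr)\|_4\le C\tau ,
\end{equation}
where $C$ depends on $\Tr$ but not on $N$. Fix $N$ so that this is below $\varepsilon/3$.

Up to an additive constant, each $V_{n/N}$ has the form required in Lemma~1(b). The product $G_{N-1}\cdots G_0$ is thus a fixed finite composition of fast maps. Its pulses reproduce it on $\phi_0$ to within $\varepsilon/3$ when $\Omega$ is large. For concentric harmonic traps they use no light and no motion of the centre. \fin

The accuracy persists after the loading. In the static trap $V_1$ the excess energy (\ref{excess}) is $O(\varepsilon^2)$ and is conserved. By (\ref{coercive}), the condensate stays within $C\varepsilon$ of $\phi_1$ at all later times.

Theorem~1 covers the passage from the magnetic trap of~\cite{Colombe} to the harmonic approximation of the DEWT. It also covers the end points of the simulation of that work, after the cut-off described above, since the van der Waals term is there switched on together with the red light. A real surface attraction cannot be pulsed. The next scheme does not need to pulse it.

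\subsection{Scheme 2: shaping by a standing wave, then a single lift}
\label{scheme2}
The atomic lift of~\cite{Colombe} uses a red-detuned standing wave with adjustable phase. We use such a wave only in short flashes. We treat it as a plane wave and tilt it away from the trap axes:
\begin{equation}
W=-1-\cos(\mathbf k\cdot\rr+\varphi),\qquad k_1k_2k_3\ne0 .
\label{lattice}
\end{equation}
The vector $\mathbf k$ is fixed, and $\varphi$ may change between flashes. There are again three stages: (i) telescopes turn the flashes into arbitrary phase masks, (ii) two masks and one flight rearrange the density along one axis, and (iii) three rearrangements produce the final profile. Transport by a flight between two masks is the mechanism of~\cite{BP2,BCP,Nersesyan}. Proceeding axis by axis is a variant of Knothe's construction~\cite{Knothe}. Its benefit here is that three one-axis flights suffice for any accuracy.

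\stm{Theorem 2}{Let $\psi_i$ be the ground state of a trap, and let $\psi_f\in\Sigma^1$ be any non-negative normalized function. For every $\varepsilon>0$ there are $C$ and $\Omega_0$ such that, for all $\Omega\ge\Omega_0$, a sequence using only harmonic pulses and the wave (\ref{lattice}) brings $\psi_i$ within $\varepsilon$ of $\psi_f$ in a time
\begin{equation}
T\le\frac{17\ln\Omega+C}{\Omega}.
\label{seventeen}
\end{equation}
The light dose $\int u\,dt$ does not depend on $\Omega$.}

\pf (i) Dilate the axes by $\lambda_1,\lambda_2,\lambda_3$, flash the wave, and undo the dilations. Up to a phase this multiplies the state by $\exp[i\alpha\cos(\mathbf k'\cdot\rr+\varphi)]$, where $k_j'=\lambda_jk_j$. By Lemma~1(a,b), $e^{iP}$ is therefore fast, in time $O(1/\Omega)$, for every real trigonometric polynomial $P$ whose wavevectors have no zero component.

Any regular function $\Phi$ is approximated by such polynomials in two successive steps. First cut $\Phi$ off smoothly outside a large ball. Then replace its Fourier integral by a finite Riemann sum whose nodes avoid the coordinate planes. In each step the approximants are bounded in $C^4$ and converge in $C^4$ on compact sets. The corresponding masks are thus uniformly bounded and strongly convergent on $X$. Consequently, in a fixed finite product of regular masks and flights acting on $\psi_i$, the masks can be replaced by fast ones with an arbitrarily small error.

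(ii) Let $\rho$ and $\hat\rho$ be smooth positive densities that agree outside a compact set and have equal integrals on every line parallel to axis $j$. Define $\xi(\rr)$, on each such line, by
\begin{equation}
\int_{-\infty}^{x_j+\xi}\hat\rho\;dx_j'=\int_{-\infty}^{x_j}\rho\;dx_j' .
\end{equation}
Then $\xi$ is smooth and compactly supported, and $1+\partial_j\xi>0$. The maps $\rr\mapsto\rr+s\xi\mathbf e_j$ are therefore diffeomorphisms for $0\le s\le1$. Define regular functions $\Phi_s$ by
\begin{equation}
\Phi_s(\rr+s\xi\mathbf e_j)=\int_{-\infty}^{x_j}\xi\,dx_j'+\frac s2\,\xi(\rr)^2 .
\end{equation}
Differentiation shows that $v=\partial_j\Phi_s$ equals $\xi(\rr)$ at the point $\rr+s\xi\mathbf e_j$, and that $\partial_s\Phi_s+v^2/2=0$. It follows that $a_s=e^{-i\Phi_s/\tau}e^{-is\tau p_j^2/2}e^{i\Phi_0/\tau}a_0$ obeys exactly
\begin{equation}
\partial_sa+v\,\partial_ja+\tfrac12(\partial_jv)\,a=\tfrac{i\tau}2\,\partial_j^2a .
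\label{transport}
\end{equation}

The generator in (\ref{transport}) is skew-adjoint. Its commutator with a monomial of degree at most $k$ in $\rr$ and $\nabla$ is bounded from $\Sigma^k$ to $L^2$, uniformly for $0\le\tau\le1$. The evolution is therefore bounded on each $\Sigma^k$, uniformly in $\tau$. For $a_0\in\Sigma^6$, Duhamel's formula shows that $a_1$ differs by $O(\tau)$ in $X$ from the solution of (\ref{transport}) with $\tau=0$. By density, the operator
\begin{equation}
e^{-i\Phi_1/\tau}\,e^{-i\tau p_j^2/2}\,e^{i\Phi_0/\tau}
\label{shaper}
\end{equation}
converges strongly on $X$ as $\tau\to0$. Its limit is the unitary transport by $\rr\mapsto\rr+\xi\mathbf e_j$, which sends $\sqrt\rho$ to $\sqrt{\hat\rho}$.

(iii) We may replace $\psi_f$ by a smooth positive normalized function $\tilde\psi$ that equals $\psi_i$ outside a compact set. Indeed, take a smooth compactly supported $\zeta\ge0$ close to $\psi_f$ in $\Sigma^1$, and put $\tilde\psi=\gamma\zeta+[1-(1-\kappa)\chi]\psi_i$. Here $\chi$ is a wide cut-off function, $\kappa>0$ is small, and $\gamma$, close to 1, is fixed by normalization. The error in $\Sigma^1$ is as small as we wish.

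Put $\rho_0=\psi_i^2$ and $\rho_3=\tilde\psi^2$. Let $\chi'$ be a cut-off function equal to 1 on the support of $\rho_3-\rho_0$. For small $\kappa'>0$, the positive function $\rho_c=[1-(1-\kappa')\chi']\rho_0$ is at most equal to both densities. Then $n=\rho_0-\rho_c$ and $\tilde n=\rho_3-\rho_c$ are smooth, non-negative and compactly supported, with a common mass $M>0$. Let subscripts denote marginals, for example $n_{yz}=\int n\,dx$, and define
\begin{equation}
\rho_1=\rho_c+\frac{\tilde n_x(x)\,n_{yz}(y,z)}{M},\qquad
\rho_2=\rho_c+\frac{\tilde n_{xy}(x,y)\,n_z(z)}{M}.
\end{equation}
The integrals of $\rho_0-\rho_c$ and $\rho_1-\rho_c$ along $x$ both equal $n_{yz}$. Those of $\rho_1-\rho_c$ and $\rho_2-\rho_c$ along $y$ both equal $\tilde n_xn_z/M$. Those of $\rho_2-\rho_c$ and $\rho_3-\rho_c$ along $z$ both equal $\tilde n_{xy}$. So step (ii) applies to the pair $(\rho_{j-1},\rho_j)$ along axis $j$, for $j=1,2,3$.

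Fix $\tau$ so small that the three operators (\ref{shaper}) bring $\psi_i$ close to $\tilde\psi$. Next fix the trigonometric polynomials that replace the masks, which also fixes the light dose. Finally let $\Omega$ grow and apply Lemma~1. Only the three flights take longer than $O(1/\Omega)$, and $15\pi/(2\ln4)<17$. \fin

For the DEWT, one may take as $\psi_f$ the minimizer of the energy among functions vanishing outside a bounded region around the well. The van der Waals potential can be included and the magnetic trap can be off. The shaping can be done far from the prism. One prepares the mirror image of $\psi_f$ in a plane $z=c$ halfway between the initial cloud and the surface, and then applies a half period at $\omega_3=\Omega$ centred on that plane. This lift is Lemma~1(a) with $\lambda=-1$, and it adds $\pi/\Omega$ to the duration.

\section{Limits on the loading time}
\label{limits}
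\subsection{Lower bounds}
Let $\sigma(t)$ be the standard deviation of $z$. Let $F_0$ be the largest value of $|\partial_z(\Vst+\sum_lu_lW_l)|$ during the sequence, so that $F_0=O(\Omega)$ for a given set of beams. Define the vertical impulse of all the non-harmonic forces,
\begin{equation}
J=\int_0^T\sup_{\rr}|\partial_z\mathcal V|\,dt,\qquad \mathcal V=\Vst+\sum_lu_lW_l+g|\psi|^2 .
\end{equation}
Let $\chi_i(k)$ and $\chi_f(k)$ be the mean values of $e^{ikz}$ in $\psi_i$ and $\psi_f$. We measure the change of vertical shape by
\begin{equation}
d=\inf_{A,q\in\mathbb{R}}\;\sup_{k\ne0}\frac{|\chi_f(k)-e^{ikq}\chi_i(Ak)|}{|k|}.
\end{equation}
If $d=0$, affine images of the initial distribution of $z$ converge weakly to the final one. By the convergence of types theorem~\cite{Feller}, the final distribution is then itself such an image. Thus $d>0$ whenever the transfer is not self-similar along $z$, for instance when a symmetric profile must become asymmetric.

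\stm{Theorem 3}{Consider any sequence satisfying (\ref{bounds}) and starting from a ground state $\psi_i$.\\
(a) If $\sigma(T)<\sigma(0)$, then
\begin{equation}
T\ge\frac1\Omega\arccos\frac{\sigma(T)+F_0/\Omega^2}{\sigma(0)+F_0/\Omega^2}.
\label{lower1}
\end{equation}
(b) If $d>0$, there is $\varepsilon_0>0$, depending only on $\psi_i$ and $\psi_f$, such that any sequence ending within $\varepsilon_0$ of $\psi_f$ has
\begin{equation}
T\ge\frac1\Omega\ln\frac{\Omega\,d}{J+\|p_3\psi_i\|_{L^2}} .
\label{lower2}
\end{equation}}

\pf (a) The virial identity along $z$ reads
\begin{equation}
\sigma\ddot\sigma+\dot\sigma^2=\operatorname{Var}(p_3)-\omega_3^2\sigma^2
-\operatorname{Cov}\Big(z,\partial_z\big(\Vst+\textstyle\sum_lu_lW_l\big)\Big)+\displaystyle\frac g2\int|\psi|^4 .
\end{equation}
By the Cauchy--Schwarz inequality, $\dot\sigma^2\le\operatorname{Var}(p_3)$ and the covariance is at most $\sigma F_0$. Hence $\tilde\sigma=\sigma+F_0/\Omega^2$ satisfies $\ddot{\tilde\sigma}+\Omega^2\tilde\sigma\ge0$. Since $\psi_i$ is real, $\dot\sigma(0)=0$. Variation of constants gives $\tilde\sigma(t)\ge\tilde\sigma(0)\cos\Omega t$ for $\Omega t\le\pi$, which proves (\ref{lower1}).

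(b) Let $Z(t)=A(t)z+B(t)p_3+q(t)$ be the height at time $T$ that the harmonic motion predicts from the position and momentum at time $t$. Since $\omega_3\le\Omega$, iteration of the integral form of the classical equation gives $|B(t)|\le\bar B=\sinh(\Omega T)/\Omega$. Only $\mathcal V$ changes this prediction:
\begin{equation}
\frac{d}{dt}\langle e^{ikZ(t)}\rangle=i\big\langle[\mathcal V,e^{ikZ(t)}]\big\rangle .
\end{equation}
The operator $e^{ikZ}$ is a translation by $kB$ along $z$, times a phase factor. The commutator therefore has norm at most $|k|\bar B\sup|\partial_z\mathcal V|$. At $t=T$ we have $Z=z$. At $t=0$ we use $e^{ikZ}=e^{ikq}e^{ikBp_3/2}e^{ikAz}e^{ikBp_3/2}$. Removing the two translations changes the mean value by at most $|k|\bar B\|p_3\psi_i\|_{L^2}$. Thus, for all $k$,
\begin{equation}
\big|\langle e^{ikz}\rangle_T-e^{ikq(0)}\chi_i\big(A(0)k\big)\big|\le|k|\,\bar B\,\big(J+\|p_3\psi_i\|_{L^2}\big).
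\end{equation}
On the other hand $|\langle e^{ikz}\rangle_T-\chi_f(k)|\le|k|\int|z|\,\big||\psi(T)|^2-\psi_f^2\big|$, which is at most $|k|d/2$ if $\varepsilon_0$ is small. So $\bar B(J+\|p_3\psi_i\|_{L^2})\ge d/2$, and $\sinh x\le e^x/2$ gives (\ref{lower2}). \fin

For a strong compression and large $\Omega$, the bound (\ref{lower1}) is close to $\pi/2\Omega$. No sequence whatever can therefore improve on Theorems~1 and~2 by more than a factor of order $\ln\Omega$.

Both of our schemes have $J=O(\ln\Omega)$. The light contributes $O(1)$ and the static potential $O(T)$. Within each operation of Lemma~1, $f$ is bounded in $X$, so by (\ref{lens}) the mean-field force is at most $C/(b_1b_2b_3^2)$. During a vertical quarter period we have $b_1,b_2\ge1$, and $\int dt/b_3^2$ is the increase of $\theta_3$, which is at most $\pi$. There are $O(\ln\Omega)$ such quarter periods. The wait in a vertical flight contributes $O(1)$. The horizontal telescopes and the wait in Lemma~1(d) contribute $O(1/\eta)=O(\ell)$. All other intervals contribute $o(1)$.

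Consequently, suppose that $d>0$, fix $\varepsilon\le\varepsilon_0$, and let $T_*$ be the infimum of the loading times with the controls of Scheme~2 and with $J\le(\ln\Omega)^2$. Then
\begin{equation}
1\le\liminf_{\Omega\to\infty}\frac{\Omega T_*}{\ln\Omega}\le\limsup_{\Omega\to\infty}\frac{\Omega T_*}{\ln\Omega}\le17 .
\label{sharp}
\end{equation}
The order $\Omega^{-1}\ln\Omega$ remains optimal under the weaker restriction $J\le\Omega^{\gamma}$, for any fixed $0<\gamma<1$.

\subsection{Physical requirements}
We have not estimated the constants $C$ and $\Omega_0$, which depend on the states and on the accuracy. The following order-of-magnitude argument is not part of the proofs. For a cloud of radius $R_0$, the natural kinetic frequency is $\omega_R=\hbar/mR_0^2$. By (\ref{focus}), the interaction is negligible at a focus if $\mu\ll\hbar\sqrt{\Omega\,\omega_R}$. For a weakly interacting cloud, with $\mu\sim\hbar\omega_0$, this means $\Omega\gg\omega_0$. For the $10^6$ rubidium atoms of~\cite{Colombe}, with $R_0=7.7~\mu$m in a 300~Hz trap, it means $\Omega\gg10^9$~s$^{-1}$.

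Our sequences are therefore not a practical replacement for the 20~ms ramp at that atom number. Moreover, equation (\ref{gpe}) ignores three-body loss, quantum depletion, adsorption and the anharmonicity of the pulses. It also fails once a compressed width approaches the scattering length. These effects limit the useful value of $\Omega$ in a real gas.

\section{Conclusion}
\label{conclusion}
Within the Gross--Pitaevskii model, the periods of the initial and final traps place no lower limit on the time needed to load a 2D trap, even though the cloud changes shape and the interaction is fixed. The limit is set by the strongest available confinement. The first scheme shows that, between concentric harmonic traps, the three frequencies are enough to load in a time $O(\Omega^{-1}\ln\Omega)$.

The second scheme needs a standing wave. In return it reaches any density profile, and the coefficient 17 in (\ref{seventeen}) does not depend on the accuracy, the atom number or the aspect ratio. Three questions remain open: the best constant in (\ref{sharp}), whether sequences with a much larger impulse can reach $T=O(1/\Omega)$, and how far $\Omega_0$ can be lowered by optimizing the pulses.

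\begin{thebibliography}{99}
\bibitem{Colombe} Y. Colombe, D. Kadio, M. Olshanii, B. Mercier, V. Lorent and H. Perrin, \textit{Schemes for loading a Bose--Einstein condensate into a two-dimensional dipole trap}, arXiv:cond-mat/0304650.
\bibitem{Scaling} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996); Yu. Kagan, E. L. Surkov and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{Chen} X. Chen \etal, Phys. Rev. Lett. \textbf{104}, 063002 (2010).
\bibitem{Muga} J. G. Muga, X. Chen, A. Ruschhaupt and D. Gu\'ery-Odelin, J. Phys. B \textbf{42}, 241001 (2009).
\bibitem{Schaff} J.-F. Schaff \etal, Europhys. Lett. \textbf{93}, 23001 (2011).
\bibitem{Stefanatos} D. Stefanatos, J. Ruths and J.-S. Li, Phys. Rev. A \textbf{82}, 063422 (2010); D. Stefanatos and J.-S. Li, arXiv:1203.1639.
\bibitem{Mishra} C. Mishra, T. Busch and T. Fogarty, \textit{Shortcuts to adiabaticity in anisotropic Bose--Einstein condensates}, arXiv:2411.18861.
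\bibitem{Marinica} D. C. Marinica \etal, \textit{Scaling equations for Bose--Einstein condensate dynamics across all interaction regimes}, arXiv:2609.13497.
\bibitem{Mennemann} J.-F. Mennemann, D. Matthes, R.-M. Weish\"aupl and T. Langen, New J. Phys. \textbf{17}, 113027 (2015).
\bibitem{Masuda} S. Masuda and K. Nakamura, Proc. R. Soc. A \textbf{466}, 1135 (2010).
\bibitem{BP1} K. Beauchard and E. Pozzoli, \textit{Examples of small-time controllable Schr\"odinger equations}, arXiv:2407.05698.
\bibitem{BP2} K. Beauchard and E. Pozzoli, \textit{Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms}, arXiv:2410.02383.
\bibitem{BCP} K. Beauchard, R. Carles and E. Pozzoli, \textit{Small-time approximate controllability of the logarithmic Schr\"odinger equation}, arXiv:2510.14461.
\bibitem{Nersesyan} V. Nersesyan, \textit{Approximate controllability in Sobolev spaces of periodic nonlinear Schr\"odinger equations with bilinear controls}, arXiv:2611.29569; see arXiv:2611.29575 for exact control on the circle.
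\bibitem{BDR} R. Buffe, A. Duca and T. Robert, \textit{Low-regularity evolution and control for the nonlinear Schr\"odinger equation with singular bilinear interactions}, arXiv:2611.33122.
\bibitem{Carles} R. Carles, \textit{Nonlinear Schr\"odinger equation with time dependent potential}, Commun. Math. Sci. \textbf{9}, 937 (2011), arXiv:0910.4893.
\bibitem{Janszky} J. Janszky and P. Adam, Phys. Rev. A \textbf{46}, 6091 (1992).
\bibitem{Arenz} C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick and H. Rabitz, Quantum \textbf{4}, 271 (2020).
\bibitem{delCampo} A. del Campo, \textit{Fast frictionless dynamics as a toolbox for low-dimensional Bose--Einstein condensates}, arXiv:1010.2854.
\bibitem{LSY} E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).
\bibitem{BS} S. Bachmann and S. Schraven, \textit{Nonlinear adiabatic theorem for the Gross--Pitaevskii equation}, arXiv:2611.02231.
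\bibitem{GG} Z. Gang and P. Grech, \textit{An adiabatic theorem for the Gross--Pitaevskii equation}, arXiv:1508.02351.
\bibitem{Lubich} C. Lubich, Math. Comp. \textbf{77}, 2141 (2008); L. Gauckler, IMA J. Numer. Anal. \textbf{31}, 396 (2011).
\bibitem{Knothe} H. Knothe, Michigan Math. J. \textbf{4}, 39 (1957).
\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its Applications}, vol.~II (Wiley, 1971), chapter VIII.
\end{thebibliography}
\end{document}
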